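\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\overline{M}_{0,3}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
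\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}

\title[Generic orbits in the moduli space of stable maps]{Generic orbits in the moduli space of stable maps to homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/P$ be a flag variety of a simple complex group $G$. We study the general $G$-orbits in the moduli space $\M(X,d)$ of stable maps. For every $P$ and every minimal degree $d$, we show that their codimension is the number of long positive roots of the Levi factor of $P$ which lie in the span of the cascade of $d$. In every type except $\mathsf{A}$ and $\mathsf{C}$ this number can be positive. This refutes the quasi-homogeneity theorems for minimal degrees stated by B\"arligea, and replaces them by an exact formula.

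For arbitrary $P$ and $d$, we show that a general curve of degree $d$ splits canonically into a curve of minimal degree and a residual curve. From this we obtain the generic stabilizer and the equivariant birational type of $\M(G/B,d)$ in all degrees, and the rationality of its quotient by $G$. If $P$ is conjugate to its opposite, we reduce the number of moduli of very free curves of any degree to the action of an explicit reductive group on tuples of lines.
\end{abstract}

\maketitle

\section{Introduction}

We fix a simply connected simple algebraic group $G$ over $\CC$ and subgroups $T\subseteq B\subseteq P\subsetneq G$, where $T$ is a maximal torus and $B$ is a Borel subgroup. We put $X=G/P$. Given an effective class $d\in H_2(X)$, the Kontsevich space $\M(X,d)$ is an irreducible projective $G$-variety. Let
$$
m(X,d)=\operatorname{trdeg}_{\CC}\CC\bigl(\M(X,d)\bigr)^G
$$
be its \emph{number of moduli}, which is the codimension of a general orbit. The space $\M(X,d)$ is quasi-homogeneous exactly if $m(X,d)=0$. B\"arligea asked when this happens \cite[Question~1.2]{B1}. We consider the following finer question.

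\begin{question}\label{q:main}
What is the value of $m(X,d)$? What is the stabilizer of a general curve, and what is the birational type of $\M(X,d)$ as a $G$-variety?
\end{question}

A degree is called minimal if it is a minimal exponent of $q$ in some quantum product of two Schubert classes. Each $X$ has finitely many minimal degrees. The largest one, $d_X$, is the least degree of a rational curve through two general points. According to \cite[Theorem~8.2]{B1}, we should have $m(X,d)=0$ for all minimal degrees if $G$ is simply laced. The sequel \cite{B2} asserts this for all $G$, with a single exception in type $\mathsf{G}_2$. A dimension count shows that both statements are false.

\begin{ex}\label{ex:d4}
Let $G$ be of type $\mathsf{D}_4$, and let the central simple root $\alpha_2$ be the only simple root of the Levi factor of $P$. Then $\dim X=11$, and $X$ projects to three quadrics of dimension six. Two general points of a quadric do not lie on a line contained in it, so $d_X\geq(2,2,2)$. The highest root and $\alpha_1,\alpha_3,\alpha_4$ are orthogonal, and their reflections have product $-1$. The diagonal of the corresponding four copies of $\mathrm{SL}_2$ has an orbit of degree $(2,2,2)$ joining two opposite points. Thus $d_X=(2,2,2)$. The class $c_1(X)=2\rho-\alpha_2$ has value $3$ on $\alpha_1^\vee,\alpha_3^\vee,\alpha_4^\vee$. Therefore
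$$
\dim\M(X,d_X)=11+18=29>28=\dim G\,.
$$
\end{ex}

Our first theorem gives the correct value of $m(X,d)$ in all minimal degrees. A minimal degree $d$ comes with a set $\cB_d$ of strongly orthogonal roots, its cascade, and with a diagonal curve built from these roots (Fact~\ref{fact:cascade}, Construction~\ref{con:dia}). We write $R_P^+$ for the positive roots of the Levi factor $L$ of $P$. In the simply laced case every root counts as long.

\begin{thm}[Theorem~\ref{thm:minimal}, Corollary~\ref{cor:types}]\label{thm:A}
Let $P$ be arbitrary and let $d$ be a minimal degree. Then the orbit of the diagonal curve has maximal dimension, and
$$
m(X,d)=\card\{\gamma\in R_P^+\mid\gamma\text{ is long and lies in the span of }\cB_d\}\,.
$$
This number is zero for all $P$ and all minimal $d$ if and only if $G$ is of type $\mathsf{A}$ or $\mathsf{C}$. It is unbounded in type $\mathsf{D}$.
\end{thm}

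Now let $d$ be any degree. The curves of degree $d$ through the base point of $X$ sweep out a Schubert variety, whose index we denote by $z_d$. Let $d_0\leq d$ be the minimal degree with $z_{d_0}=z_d$, and write $e=d-d_0=(e_\beta)_\beta$ and $|e|=\sum_\beta e_\beta$. Let $Z_d$ be the space of maps $\PP^1\to X$ of degree $d$ with $\infty\mapsto P$. Let $F_d\subseteq Z_d$ be defined by the further condition $0\mapsto z_dP$. The translates of $F_d$ fill a dense open subset of $\M(X,d)$.

\begin{thm}[Theorem~\ref{thm:split}]\label{thm:B}
For all $P$ and all $d$, there is a canonical open immersion $F_{d_0}\times Z_e^\circ\hookrightarrow F_d$, where $Z_e^\circ\subseteq Z_e$ consists of the maps which send $0$ into the open cell around the base point.
\end{thm}

We call $d$ \emph{balanced} if $z_d$ normalizes $L$. In this case the immersion is equivariant for the whole group $P\cap z_dPz_d^{-1}$, and so it describes $\M(X,d)$ as a $G$-variety up to birational equivalence. On $G/B$ every degree is balanced, and we obtain a complete answer to Question~\ref{q:main}.

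\begin{thm}[Theorem~\ref{thm:flag}]\label{thm:C}
Let $P=B$ and let $d$ be arbitrary. Let $\Lambda_d$ be the lattice generated by $\cB_{d_0}$ and the simple roots $\beta$ with $e_\beta>0$. Let $T_d\subseteq T$ be its annihilator, and let $U$ be the unipotent radical of $B$. Then $\M(G/B,d)$ is $G$-equivariantly birational to
$$
G\big/\bigl(T_d\ltimes(U\cap z_dUz_d^{-1})\bigr)\times\PP^m\,,\qquad m=2|e|+\card(\cB_{d_0})-\operatorname{rank}\Lambda_d\,,
$$
with trivial action on $\PP^m$. In particular, the field of invariants is rational.
\end{thm}

If $P$ is conjugate to its opposite, then all degrees $d\geq d_X$ are balanced. This applies to every $P$ in types $\mathsf{B}_n,\mathsf{C}_n,\mathsf{D}_{2n},\mathsf{E}_7,\mathsf{E}_8,\mathsf{F}_4,\mathsf{G}_2$.

\begin{thm}[Theorem~\ref{thm:balanced}]\label{thm:D}
Let $d$ be balanced. Let $K$ be the stabilizer in $L$ of the diagonal curve of degree $d_0$, which is a reductive group. Let $C_\beta$ be the cone of lines of type $\beta$ through the base point (Notation~\ref{not:lines}). Then
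$$
m(X,d)=m(X,d_0)+|e|+\operatorname{trdeg}_{\CC}\CC\Bigl(\prod_\beta C_\beta^{e_\beta}\Bigr)^{K}\,.
$$
In particular, a balanced degree which is not minimal never gives a dense orbit.
\end{thm}

\begin{rem}
We do not determine $m(X,d)$ for degrees which are neither minimal nor balanced. Theorem~\ref{thm:B} holds for them, but the formula of Theorem~\ref{thm:D} can fail. For example, parametrized smooth conics in $\PP^2$ form one orbit, although the degree two is not minimal.
\end{rem}

\subsection*{History}

Irreducibility of $\M(X,d)$ is due to Thomsen \cite{Th} and to Kim and Pandharipande \cite{KP}, who also proved its rationality. The question of a dense orbit, and the diagonal curve, come from Chaput and Perrin \cite[Section~3.2]{CP}. B\"arligea \cite{B0,B1} extended Kostant's cascade \cite{Ko} to all minimal degrees and defined the diagonal curve for all $P$. We use his combinatorial results, which are not affected by the error in \cite[Section~8]{B1}. That error is located in Remark~\ref{rem:error}. His theorem is correct for $P=B$, and this case is an ingredient of our proof. Kwon and Perrin \cite{KwP} recently studied orbits of curves of low degree for maximal $P$.

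Two further ideas are borrowed. Separating the poles of a based map is the factorization property of zastava spaces \cite{BFGM}, and appears earlier in \cite{BHMM}. Controlling the orbits near a point through the fixed locus of a reductive subgroup of its stabilizer is a standard device of Luna and Richardson.

\subsection*{Organization}

Sections~\ref{sec:not} and \ref{sec:pre} contain notation and the results we quote. Theorem~\ref{thm:A} is proved in Sections~\ref{sec:excess} and \ref{sec:dia}. Section~\ref{sec:split} proves Theorem~\ref{thm:B} and can be read directly after Section~\ref{sec:pre}. The two parts are combined in Section~\ref{sec:main}.

\section{Notation and conventions}\label{sec:not}

We write $R\supseteq R^+\supseteq\Delta$ for the roots, the positive roots and the simple roots of $G$, and $W$ for the Weyl group. The Levi factor $L\supseteq T$ of $P$ has the analogous data $R_P,R_P^+,\Delta_P,W_P$. The longest elements of $W$ and $W_P$ are $w_o$ and $w_P$. For $w\in W$, we put $I(w)=\{\gamma\in R^+\mid w\gamma<0\}$. Roots are numbered as in Bourbaki.

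The unipotent radical of $P$ is $U$, and that of the opposite parabolic subgroup is $U^-$. Gothic letters denote Lie algebras. A superscript $w$ denotes conjugation, as in $P^w=wPw^{-1}$. We put $x(w)=wP\in X$ and $X_w=\overline{Bx(w)}$. For $\alpha\in R^+$ we choose $\mathfrak{sl}_2$-triples $(x_\alpha,\alpha^\vee,x_{-\alpha})$ such that the conjugation of a fixed compact form of $G$ sends $x_\alpha$ to $-x_{-\alpha}$.

\begin{conv}
A degree is an effective element $d=\sum_{\beta\in\Delta\setminus\Delta_P}d_\beta\beta^\vee$ of $H_2(X)=\mathbb{Z}\Delta^\vee/\mathbb{Z}\Delta_P^\vee$. Degrees are compared coefficientwise. We put $|d|=\sum d_\beta$ and $c_1(d)=(c_1(X),d)$.
\end{conv}

\begin{notation}
Let an algebraic group $H$ act on an irreducible variety $Y$. We denote by $H^\circ$ the identity component, by $H_y$ the stabilizer of $y\in Y$, and by $\md(H,Y)$ the least codimension of an orbit. By Rosenlicht's theorem, $\md(H,Y)=\operatorname{trdeg}_\CC\CC(Y)^H$.
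\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Curve neighborhoods and cascades}

\begin{fact}[\cite{FP,KP,Th}]\label{fact:irr}
The space $\Mor_d$ of morphisms $\PP^1\to X$ of degree $d$ is smooth and irreducible of dimension $\dim X+c_1(d)$. Its tangent space at $f$ is $H^0(f^*T_X)$. Marking $\infty,0,1$ identifies it with a dense open subset of $\M(X,d)$.
\end{fact}

\begin{fact}[{\cite[Corollary~4.12, Theorem~5.1]{BM}}]\label{fact:nbhd}
The union of the images of the genus zero stable maps of degree $d$ which pass through $x(1)$ is a Schubert variety $X_{z_d}$. If $d'\leq d$, then $X_{z_{d'}}\subseteq X_{z_d}$.
\end{fact}

We take $z_d$ of minimal length in its coset. A degree $d$ is \emph{minimal} if no degree $d'<d$ satisfies $z_{d'}=z_d$. This agrees with the definition by quantum products \cite[Section~3]{B1}.

\begin{notation}\label{not:d0}
For a degree $d$, we denote by $d_0$ a minimal element of $\{d'\leq d\mid z_{d'}=z_d\}$. It is a minimal degree, and it is unique by \cite[Corollary~6.7]{B1}, a consequence of \cite{Po}.
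\end{notation}

Two roots are strongly orthogonal if neither their sum nor their difference lies in $R\cup\{0\}$.

\begin{fact}\label{fact:cascade}
Let $d$ be a minimal degree. The generalized cascade $\widetilde\cB_d$ of the lifting of $d$ to $G/B$ is a set of pairwise strongly orthogonal positive roots with the following properties.
\begin{enumerate}
\item\label{c:1} The class $\tilde d=\sum_{\alpha\in\widetilde\cB_d}\alpha^\vee\in H_2(G/B)$ maps to $d$, and $\prod_{\alpha\in\widetilde\cB_d}s_\alpha=z_dw_P$.
\item\label{c:2} We have $\ell(z_dw_P)=(c_1(G/B),\tilde d)-\card(\widetilde\cB_d)$.
\item\label{c:3} The sets $I(s_\alpha)$, $\alpha\in\widetilde\cB_d$, are pairwise disjoint, and $(\gamma,\alpha^\vee)=1$ for $\gamma\in I(s_\alpha)\setminus\{\alpha\}$.
\item\label{c:4} For $d=d_X$ we have $z_dw_P=w_o$, and $\widetilde\cB_d$ is Kostant's cascade. In particular, it then contains the highest root.
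\end{enumerate}
We call $\cB_d=\widetilde\cB_d\setminus R_P$ the cascade of $d$.
\end{fact}

These are \cite[Remark~4.2, Theorems~4.5, 4.7, 4.10, Corollary~4.14, Example~6.3, Fact~6.5]{B1}, together with \cite[Theorem~6.1]{BM} for the last part of \eqref{c:3}. Explicitly, $\tilde d$ is the least degree of a curve joining $B$ to $z_dw_PB$. One obtains $\widetilde\cB_d$ by repeatedly subtracting from $\tilde d$ the coroot of a maximal root whose coroot still fits.

\subsection{The two-pointed fiber}

\begin{notation}
For a degree $d$ we put
$$
Z_d=\{f\in\Mor_d\mid f(\infty)=x(1)\}\,,\qquad F_d=\{f\in Z_d\mid f(0)=x(z_d)\}\,.
$$
\end{notation}

\begin{lem}\label{lem:fiber}
Let $z=z_d$ and $H=P\cap P^z$. The varieties $Z_d$ and $F_d$ are smooth and irreducible, of dimensions $c_1(d)$ and $c_1(d)-\ell(z)$. The action identifies $G\times_HF_d$ with a dense open subset of $\Mor_d$.
\end{lem}

\begin{proof}
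By Facts~\ref{fact:irr} and \ref{fact:nbhd}, the map $f\mapsto(f(\infty),f(0))$ has dense image in $G\cdot(\{x(1)\}\times X_z)$. This variety has dimension $\dim X+\ell(z)$, because $X_z$ is $P$-stable. It contains the open orbit $O=G\cdot(x(1),x(z))\cong G/H$, whose preimage is $G\times_HF_d$. An intersection of two parabolic subgroups is connected. Hence the $H$-torsor $G\times F_d$ over this preimage is smooth and irreducible, and so is $F_d$. The same argument applies to $\Mor_d=G\times_PZ_d$.
\end{proof}

\begin{notation}
For $f\in\Mor_d$, let $\fp_f\subseteq\fg\otimes\cO_{\PP^1}$ be the subbundle whose fiber at $t$ is the Lie algebra of $G_{f(t)}$. Let $\fu_f\subseteq\fp_f$ be the bundle of nilradicals, and let $\fl_f=\fp_f/\fu_f$. If $P=B$, we write $\fb_f$ for $\fp_f$.
\end{notation}

The Killing form $\kappa$ identifies $\fu_f$ with the dual of $f^*T_X$. The exact sequence $0\to\fp_f\to\fg\otimes\cO\to f^*T_X\to0$ gives
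\begin{equation}\label{eq:normal}
\operatorname{Lie}G_f=H^0(\fp_f)\,,\qquad T_f\Mor_d\big/T_f(Gf)=H^1(\fp_f)\,.
\end{equation}

\begin{lem}\label{lem:kernel}
Let $z=z_d$. The group $U\cap U^z$ acts trivially on $F_d$.
\end{lem}

\begin{proof}
Let $f\in F_d$, and let $r$ be the number of trivial summands of the globally generated bundle $f^*T_X$. Then $h^0(\fu_f)=r=h^1(f^*T_X(-2))$. The last number is the corank at $f$ of the evaluation $\Mor_d\to X\times X$. Near $f$, this map is a submersion to the orbit $O$ of the previous proof. Therefore
$$
r=\operatorname{codim}O=\operatorname{codim}(\fp+\fp^z)=\dim(\fu\cap\fu^z)\,.
$$
A section of $\fu_f$ is an element of $\fg$ lying in all fibers of $\fu_f$. Hence $H^0(\fu_f)\subseteq\fu\cap\fu^z$, and the two spaces are equal. By \eqref{eq:normal}, the connected group $U\cap U^z$ fixes $f$.
\end{proof}

\section{Excess roots}\label{sec:excess}

In this section and the next, $d$ is a minimal degree and $z=z_d$. We isolate the roots which will account for the moduli.

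\begin{defn}
An \emph{excess root} of $d$ is a long root $\gamma\in R_P^+$ which lies in the linear span of $\cB_d$. We denote the set of excess roots by $\cE_d$, and we put $h=\sum_{\alpha\in\cB_d}\alpha^\vee\in\ft$.
\end{defn}

\begin{prop}\label{prop:excess}
Every $\gamma\in R_P^+$ satisfies $-2\leq\gamma(h)\leq1$. We have $\gamma(h)=-2$ if and only if $\gamma\in\cE_d$. In types $\mathsf{A}$ and $\mathsf{C}$, the set $\cE_d$ is empty.
\end{prop}

\begin{proof}
Put $c_\alpha=(\gamma,\alpha^\vee)$ for $\alpha\in\cB_d$. If all $c_\alpha$ vanish, then $\gamma(h)=0$ and $\gamma\notin\cE_d$. Assume that they do not all vanish.

\begin{proof}[Claim: Exactly one $c_\alpha$ is positive, and it equals $1$]\renewcommand{\qedsymbol}{$\triangle$}
If $c_\alpha>0$, then $s_\alpha\gamma$ has a negative coefficient at some root of $\Delta\setminus\Delta_P$, so that $\gamma\in I(s_\alpha)$. By Fact~\ref{fact:cascade}\eqref{c:3}, this occurs for at most one $\alpha$, and then $c_\alpha=1$. By Fact~\ref{fact:cascade}\eqref{c:1}, we have
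$$
zw_P\gamma\equiv-\sum_{\alpha\in\cB_d}c_\alpha\alpha\pmod{\mathbb{Z}\Delta_P}\,.
$$
If no $c_\alpha$ were positive, the root $zw_P\gamma$ would be positive. But $zw_P$ is the longest element of its coset, so it sends $R_P^+$ to negative roots.
\end{proof}

The claim gives $\gamma(h)=2-\sum|c_\alpha|\leq1$. Since $\cB_d$ is an orthogonal set, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{\alpha\in\cB_d}|c_\alpha|\leq\sum_{\alpha\in\cB_d}c_\alpha\,(\alpha,\gamma^\vee)\leq4\,,
\end{equation}
and the second inequality is an equality exactly if $\gamma$ lies in the span of $\cB_d$. Thus $\gamma(h)\geq-2$. If $\gamma$ is long, then $|(\alpha,\gamma^\vee)|\leq1$ for all $\alpha\in\cB_d$, so the first inequality is an equality. This proves the asserted equivalence for long roots.

Suppose that $\gamma$ is short and $\gamma(h)=-2$. Equality in \eqref{eq:bessel} forces all $\alpha$ with $c_\alpha\neq0$ to be short. Hence $\gamma$ is non-orthogonal to four pairwise strongly orthogonal short roots. In types $\mathsf{B}$, $\mathsf{F}_4$ and $\mathsf{G}_2$, no two short roots are strongly orthogonal. In type $\mathsf{C}$, strongly orthogonal short roots $\pm\varepsilon_i\pm\varepsilon_j$ involve disjoint pairs of indices, so $\gamma$ is non-orthogonal to at most two of them. In each case we have a contradiction.

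In type $\mathsf{A}$, the same count of indices gives $\sum|c_\alpha|\leq2$. In type $\mathsf{C}$, a long root has even pairing with every coroot, which is incompatible with the claim. So there are no excess roots in these types.
\end{proof}

\begin{cor}\label{cor:difference}
The difference of two excess roots is never a root.
\end{cor}

\begin{proof}
Suppose that $\delta=\gamma-\gamma'$ is a root, with $\gamma,\gamma'\in\cE_d$. We may assume $\delta>0$. Since $\gamma$ and $\gamma'$ are long, we have $(\gamma,\gamma'^\vee)=1$, so $\delta=s_{\gamma'}\gamma$ is long. Hence $\delta\in\cE_d$. But $\delta(h)=0$, contrary to Proposition~\ref{prop:excess}.
\end{proof}

\section{The orbit of the diagonal curve}\label{sec:dia}

We first compute the normal space to the orbit of the diagonal curve. We then show that no nearby orbit is larger.

\begin{construction}\label{con:dia}
Put $n_\pm=\sum_{\alpha\in\cB_d}x_{\pm\alpha}$. By strong orthogonality, $(n_+,h,n_-)$ defines a homomorphism $\varphi\colon\mathrm{SL}_2\to G$. It sends the upper triangular subgroup $B_2$ into $P$. The \emph{diagonal curve} is the resulting orbit map $f\colon\PP^1=\mathrm{SL}_2/B_2\to X$. Let $w=\prod_{\alpha\in\cB_d}s_\alpha$. By Fact~\ref{fact:cascade}\eqref{c:1}, we have $wW_P=zW_P$, and $f$ has degree $d$. In a suitable coordinate,
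\begin{equation}\label{eq:dia}
f(t)=\exp(t^{-1}n_-)\,x(1)=\exp(tn_+)\,x(z)\,,
\end{equation}
so that $f\in F_d$. Up to $t\mapsto t^{-1}$, this is the curve of \cite[Definition~7.3]{B1}. We denote by $K=K_d$ the centralizer of $\varphi(\mathrm{SL}_2)$ in $L$. It fixes $f$. It is reductive, because it is stable under the conjugation of the compact form.
\end{construction}

\begin{prop}\label{prop:normal}
There is an isomorphism of $K$-modules $H^1(\fp_f)\cong\bigoplus_{\gamma\in\cE_d}\fg_{-\gamma}$.
\end{prop}

\begin{proof}
Let $\tilde f\colon\PP^1\to G/B$ be constructed like $f$, with $\widetilde\cB_d$ in place of $\cB_d$. It has degree $\tilde d$. It lifts $f$, since the additional copies of $\mathrm{SL}_2$ lie in $P$ and commute with the others.

\begin{proof}[Claim: We have $H^1(\fb_{\tilde f})=0$]\renewcommand{\qedsymbol}{$\triangle$}
This is the case $P=B$ of \cite[Theorem~8.2]{B1}, and we recall why it holds. The orbit $G\tilde f$ maps onto the orbit of the pair $(B,zw_PB)$, of dimension $\dim G/B+\ell(zw_P)$. The fiber contains $T\tilde f$, of dimension $\card(\widetilde\cB_d)$. By Facts~\ref{fact:irr} and \ref{fact:cascade}\eqref{c:2}, the orbit $G\tilde f$ is open. Now apply \eqref{eq:normal}.
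\end{proof}

We have $\fu_f\subseteq\fb_{\tilde f}\subseteq\fp_f$. By the claim, the map $H^1(\fu_f)\to H^1(\fp_f)$ is zero. Therefore $H^1(\fp_f)\cong H^1(\fl_f)$.

The bundle $\fl_f$ is the homogeneous bundle on $\mathrm{SL}_2/B_2$ with fiber $\fp/\fu$. The element $n_+\in\fu$ acts by zero on this fiber. Hence, $K$-equivariantly,
$$
\fl_f\cong\bigoplus_k\fl_k\otimes\cO(-k)\,,
$$
where $\fl_k\subseteq\fl$ is the eigenspace of $h$ with eigenvalue $k$. By Proposition~\ref{prop:excess}, we have $\fl_k=0$ for $k>2$ and $\fl_2=\bigoplus_{\gamma\in\cE_d}\fg_{-\gamma}$. The proposition follows.
\end{proof}

\begin{lem}\label{lem:trivial}
The group $K^\circ$ acts trivially on $H^1(\fp_f)$.
\end{lem}

\begin{proof}
Let $\xi\in\fk\subseteq\fl_0$, and let $\xi_0\in\ft$ be its Cartan component. By Corollary~\ref{cor:difference}, the root vectors of $\fl_0$ annihilate $\fl_2$. So $\xi$ acts on $\fg_{-\gamma}$ by the scalar $-\gamma(\xi_0)$, for each $\gamma\in\cE_d$. For $\alpha\in\cB_d$ we have $\alpha^\vee=[n_+,x_{-\alpha}]$, and thus
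$$
\kappa(\xi_0,\alpha^\vee)=\kappa(\xi,\alpha^\vee)=\kappa([\xi,n_+],x_{-\alpha})=0\,.
$$
Hence every $\alpha\in\cB_d$ vanishes on $\xi_0$, and so does every $\gamma$ in their span.
\end{proof}

The stabilizer $G_f$ need not be reductive. The next lemma provides a grading which separates $\fk$ from the rest of its Lie algebra.

\begin{lem}\label{lem:grading}
We have $\operatorname{Lie}G_f\cap\fl\cap\fl^z=\fk$. Moreover, there is a cocharacter $\nu\colon\Gm\to K^\circ$ whose fixed subspace in $\operatorname{Lie}G_f$ is $\fk$.
\end{lem}

\begin{proof}
The group $K$ commutes with a representative of $w$, so $K\subseteq L\cap L^z$. Conversely, an element of $L\cap L^z$ normalizes $U^-$ and $(U^-)^z$, which act freely on the orbits of $x(1)$ and $x(z)$ respectively. We have $n_-\in\fu^-$ and $n_+\in(\fu^-)^z$. If such an element fixes $f$, then \eqref{eq:dia} shows that it fixes $n_-$ and $n_+$. Hence it lies in $K$.

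Let $\lambda$ be a dominant cocharacter with centralizer $L$, and put $\nu=\lambda+z\lambda=\lambda+w\lambda$. Since $w\alpha=-\alpha$ for $\alpha\in\cB_d$, these roots vanish on $\nu$. So $\nu$ takes values in $K^\circ$. We have $\operatorname{Lie}G_f\subseteq\fp\cap\fp^z$, and both $\lambda$ and $z\lambda$ have nonnegative weights on $\fp\cap\fp^z$. The fixed subspace of $\nu$ in $\fp\cap\fp^z$ is therefore $\fl\cap\fl^z$.
\end{proof}

\begin{thm}\label{thm:minimal}
Let $d$ be a minimal degree. The orbit of the diagonal curve has maximal dimension among all orbits in $\M(X,d)$, and $m(X,d)=\card(\cE_d)$.
\end{thm}

\begin{proof}
The fixed locus of a reductive group in a smooth variety is smooth, and its tangent spaces are the spaces of invariant vectors \cite{Fo}. Let $Y$ be the component through $f$ of the fixed locus of $K^\circ$ in $\Mor_d$. By Lemma~\ref{lem:trivial} and complete reducibility, $T_fY$ maps onto the normal space $H^1(\fp_f)$. Hence $G\times Y\to\Mor_d$ is a submersion at $(1,f)$. The translates of any neighborhood of $f$ in $Y$ are therefore dense in $\Mor_d$.

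\begin{proof}[Claim: We have $\dim G_{f'}=\dim G_f$ for all $f'\in Y$ near $f$]\renewcommand{\qedsymbol}{$\triangle$}
The cocharacter $\nu$ fixes every $f'\in Y$. It splits $\fp_{f'}$ into weight bundles $\fp_{f'}^j$, which form families of vector bundles over $Y$. For $j\neq0$, Lemma~\ref{lem:trivial} gives $H^1(\fp_f^j)=0$. This vanishing persists near $f$, so $h^0(\fp_{f'}^j)$ is constant there. For $j=0$, Lemma~\ref{lem:grading} gives $H^0(\fp_f^0)=\fk$. Since $K^\circ$ fixes $f'$, we have $\fk\subseteq H^0(\fp_{f'}^0)$. By semicontinuity, equality holds near $f$. Now sum over $j$ and use \eqref{eq:normal}.
\end{proof}

Thus a general orbit has the dimension of $Gf$. Its codimension is $h^1(\fp_f)$, which equals $\card(\cE_d)$ by Proposition~\ref{prop:normal}.
\end{proof}

\begin{cor}\label{cor:types}
The space $\M(G/P,d)$ is quasi-homogeneous for all $P$ and all minimal $d$ if and only if $G$ is of type $\mathsf{A}$ or $\mathsf{C}$. In type $\mathsf{D}_{2k}$, $k\geq2$, there is a $P$ with $m(X,d_X)=k-1$.
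\end{cor}

\begin{proof}
Types $\mathsf{A}$ and $\mathsf{C}$, which include $\mathsf{D}_3$ and $\mathsf{B}_2$, are covered by Proposition~\ref{prop:excess}. In the other types, exactly one simple root $\beta$ is not orthogonal to the highest root. It is long and satisfies $w_o\beta=-\beta$. Let $\Delta_P$ consist of $\beta$ and the simple roots orthogonal to $\beta$, and let $d=d_X$. By Fact~\ref{fact:cascade}\eqref{c:1} and \eqref{c:4}, the root $\beta$ lies in the span of $\widetilde\cB_d$, but not in $\widetilde\cB_d$. All other roots of $R_P^+$ are orthogonal to $\beta$. Hence $\beta$ lies in the span of $\cB_d$ and is an excess root.

In type $\mathsf{D}_{2k}$, take $\Delta_P=\{\alpha_2,\alpha_4,\ldots,\alpha_{2k-2}\}=R_P^+$. Kostant's cascade consists of the roots $\varepsilon_{2i-1}\pm\varepsilon_{2i}$. They span the whole space, and none lies in $R_P$. So $\cE_{d_X}=\Delta_P$.
\end{proof}

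\begin{ex}
The proof gives counterexamples of Picard number one: $\mathsf{E}_6/P_4$, $\mathsf{E}_7/P_3$, $\mathsf{E}_8/P_7$, $\mathsf{F}_4/P_2$ and $\mathsf{G}_2/P_1$. For the first four, and for Example~\ref{ex:d4}, the group $G$ surjects onto $\operatorname{Aut}(X)^\circ$ \cite{De}. In these cases $\operatorname{Aut}(X)$ has no dense orbit either.
\end{ex}

\begin{rem}\label{rem:error}
The second claim in the proof of \cite[Theorem~8.2]{B1} lets the Lie algebra of $P\cap P^z$ act on the tangent space of an orbit. Only the stabilizer of the point acts on this space. In Example~\ref{ex:d4}, the directions $-\alpha_i-\alpha_2$, $i=1,3,4$, are counted there as three independent tangent vectors. However, the root vector $x_{-\alpha_2}$ produces only one linear combination of root vectors.
\end{rem}

\section{Splitting off a minimal degree}\label{sec:split}

From now on, degrees are arbitrary. The complement of the open cell $U^-x(1)$ is the union of the opposite Schubert divisors $D_\beta$, $\beta\in\Delta\setminus\Delta_P$. Each $D_\beta$ is stable under $LU^-$ and has intersection number $d_\beta$ with a degree $d$.

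\begin{defn}
Let $f\in Z_d$ and $a\in\CC$. We put $\operatorname{ord}_a(f)=\sum_\beta\operatorname{mult}_a(f^*D_\beta)\,\beta^\vee$. We call $a$ a \emph{pole} of $f$ if this degree is nonzero. Thus $d=\sum_a\operatorname{ord}_a(f)$.
\end{defn}

We need the following form of the factorization property \cite{BHMM,BFGM}. We include a proof because we use the precise statement \eqref{f:1}.

\begin{prop}\label{prop:fact}
Let $V\subseteq Z_{d'}\times Z_{d''}$ be the open set of pairs without a common pole. There is an $L$-equivariant morphism $V\to Z_{d'+d''}$, $(f',f'')\mapsto f'*f''$, with the following properties.
\begin{enumerate}
\item\label{f:1} Away from the poles of $f''$, we have $f'*f''=u\cdot f'$ for a morphism $u$ with values in $U^-$. The same holds with $f'$ and $f''$ exchanged.
\item\label{f:2} Let $f\in Z_d$, and let $A'\amalg A''$ be a partition of its set of poles. Then $f=f'*f''$ for a unique pair of based maps $f',f''$ with sets of poles $A',A''$.
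\end{enumerate}
\end{prop}

\begin{proof}
For a finite set $A\subseteq\CC$, let $\cU(A)$ be the group of morphisms $\PP^1\setminus A\to U^-$ which send $\infty$ to $1$. Since $X$ is projective, $g\mapsto g\,x(1)$ identifies $\cU(A)$ with the set of based maps, of any degree, whose poles lie in $A$.

\begin{proof}[Claim: For disjoint $A',A''$, multiplication $\cU(A')\times\cU(A'')\to\cU(A'\cup A'')$ is bijective]\renewcommand{\qedsymbol}{$\triangle$}
It is injective, since $\cU(A')\cap\cU(A'')=\cU(\emptyset)=1$. We prove surjectivity for every unipotent group in place of $U^-$, by induction on the dimension. Choose a central subgroup $N\cong\mathbb{G}_a$. The quotient map by $N$ has a section as a map of pointed varieties. By induction, a given element can be written as $g'g''c$, where $g'\in\cU(A')$, $g''\in\cU(A'')$, and $c$ has values in $N$. Partial fractions give $c=c'c''$ with $N$-valued $c'\in\cU(A')$ and $c''\in\cU(A'')$. The element then equals $(g'c')(g''c'')$.
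\end{proof}

Let $f'=g'x(1)$ and $f''=g''x(1)$ have sets of poles $A'$ and $A''$. Apply the claim, with $A'$ and $A''$ exchanged, to $g'(g'')^{-1}$. We find unique $u'\in\cU(A')$ and $u''\in\cU(A'')$ with $u''g'=u'g''$. Define
$$
f'*f''=u''f'=u'f''\,.
$$
This gives \eqref{f:1}. As $U^-$ preserves each $D_\beta$, the orders of the poles are preserved, and so the degree is $d'+d''$. Uniqueness gives $L$-equivariance. For \eqref{f:2}, write $f=g\,x(1)$ and use the unique factorizations $g=u''g'=u'g''$.

It remains to see that $*$ is a morphism. Let $p'$ and $p''$ be the monic polynomials in $t$ which define the pullbacks of $\sum_\beta D_\beta$ under $f'$ and $f''$. Their coefficients are regular on $V$, and their resultant is invertible. Partial fractions with respect to $p',p''$, and hence the proof of the claim, work over every affine open subset of $V$. So $u''f'$ and $u'f''$ are morphisms on the complements of $\{p''=0\}$ and $\{p'=0\}$ in $V\times\PP^1$. They glue to a family of maps.
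\end{proof}

\begin{thm}\label{thm:split}
Let $d$ be a degree, $z=z_d$ and $e=d-d_0$. Let $Z_e^\circ\subseteq Z_e$ be the dense open set of maps without a pole at $0$. Then no element of $F_{d_0}$ has a pole outside $0$, and $*$ defines an $(L\cap P^z)$-equivariant open immersion
$$
F_{d_0}\times Z_e^\circ\hookrightarrow F_d\,.
$$
\end{thm}

\begin{proof}
The key point is that the condition $f(0)=x(z)$ depends only on the $U^-$-orbit of $f(0)$.

\begin{proof}[Claim: If $d'\leq d$, $f\in Z_{d'}$ and $f(0)\in U^-x(z)$, then $f(0)=x(z)$ and $z_{d'}=z$]\renewcommand{\qedsymbol}{$\triangle$}
By Fact~\ref{fact:nbhd}, we have $f(0)\in X_{z_{d'}}\subseteq X_z$. The variety $X_z$ meets the opposite Schubert cell of $x(z)$ only in $x(z)$. Hence $f(0)=x(z)$. It follows that $x(z)\in X_{z_{d'}}$, and so $z_{d'}=z$.
\end{proof}

Let $f\in F_{d_0}$. By Proposition~\ref{prop:fact}\eqref{f:2}, we can write $f=f'*f''$, where $f'$ has no pole outside $0$ and $f''$ has no pole at $0$. By Proposition~\ref{prop:fact}\eqref{f:1}, we have $f'(0)\in U^-x(z)$. The claim shows that the degree $d'\leq d_0$ of $f'$ satisfies $z_{d'}=z$. Minimality of $d_0$ gives $d'=d_0$. So $f''$ has no poles, which proves the first assertion.

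Thus $*$ is defined on $F_{d_0}\times Z_e^\circ$. By Proposition~\ref{prop:fact}\eqref{f:1} and the claim, it takes values in $F_d$. It is injective by Proposition~\ref{prop:fact}\eqref{f:2}. By Lemma~\ref{lem:fiber}, source and target are smooth and irreducible of the same dimension
$$
c_1(d_0)-\ell(z)+c_1(e)=c_1(d)-\ell(z)\,.
$$
Hence the map is birational, and Zariski's main theorem shows that it is an open immersion.
\end{proof}

\begin{notation}\label{not:lines}
For $\beta\in\Delta\setminus\Delta_P$, an element of $Z_{\beta^\vee}$ is a parametrized line with exactly one pole. Let $C_\beta\subseteq Z_{\beta^\vee}$ be the subvariety where this pole is $0$. Translation of the parameter gives $Z_{\beta^\vee}\cong C_\beta\times\CC$, so $C_\beta$ is an irreducible $L$-variety. For a degree $e$, we put $C^e=\prod_\beta C_\beta^{e_\beta}$. We denote by $\mathrm{Conf}_e$ the space of $|e|$-tuples of distinct nonzero complex numbers, with trivial action of $L$.
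\end{notation}

Adding lines one at a time produces a general curve of any degree.

\begin{cor}\label{cor:lines}
In the notation of Theorem~\ref{thm:split}, the morphism
$$
F_{d_0}\times C^e\times\mathrm{Conf}_e\to F_d\,,\qquad\bigl(f_0,(l_i),(a_i)\bigr)\mapsto f_0*\bigl(l_1(t-a_1)*(l_2(t-a_2)*\cdots)\bigr)
$$
is dominant and has finite fibers. It is $(L\cap P^z)$-equivariant, and a point and its image have the same stabilizer in this group.
\end{cor}

\begin{proof}
The image determines the $a_i$ up to order, as its nonzero poles. For fixed $(a_i)$, the map is equivariant, and it is injective by Proposition~\ref{prop:fact}\eqref{f:2}. This gives the statements on fibers and stabilizers. Source and target have the same dimension, and the target is irreducible.
\end{proof}

\section{Main result on generic orbits}\label{sec:main}

\begin{defn}
A degree $d$ is \emph{balanced} if $z_d(R_P)=R_P$.
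\end{defn}

\begin{ex}
All degrees are balanced if $P=B$. If $w_o(R_P)=R_P$, then all $d\geq d_X$ are balanced, because $z_d=w_ow_P$.

Suppose that $P$ is maximal. Since $X$ is connected by chains of lines, the varieties $X_{z_d}$ grow strictly until they fill $X$. So all $d\leq d_X$ are minimal. If moreover $w_o(R_P)=R_P$, every degree is therefore covered by Theorem~\ref{thm:minimal} or by the next theorem.
\end{ex}

\begin{thm}\label{thm:balanced}
Let $d$ be a balanced degree. Put $z=z_d$, $e=d-d_0$, $K=K_{d_0}$ and $N=U\cap U^z$.
\begin{enumerate}
\item\label{b:1} The $G$-variety $G\times_{L\ltimes N}(F_{d_0}\times Z_e^\circ)$ is a dense open subset of $\M(X,d)$. Here $L$ acts diagonally and $N$ acts trivially on $F_{d_0}\times Z_e^\circ$.
\item\label{b:2} The identity component of the stabilizer of a general curve is conjugate to $(K_l)^\circ\ltimes N$, where $l$ is a general point of $C^e$.
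\item\label{b:3} We have $m(X,d)=\card(\cE_{d_0})+|e|+\md(K,C^e)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $L^z=L$, we have $P\cap P^z=L\ltimes N$. Item~\eqref{b:1} follows from Lemmas~\ref{lem:fiber} and \ref{lem:kernel} and Theorem~\ref{thm:split}. In particular, $m(X,d)=\md(L,F_d)$, and $G_{f'}=L_{f'}\ltimes N$ for all $f'\in F_d$. The same holds for $d_0$.

\begin{proof}[Claim: For general $f_0\in F_{d_0}$, the group $(L_{f_0})^\circ$ is $L$-conjugate to $K^\circ$]\renewcommand{\qedsymbol}{$\triangle$}
Let $f$ be the diagonal curve of degree $d_0$. By Lemma~\ref{lem:fiber}, the normal space to $Lf$ in $F_{d_0}$ is $H^1(\fp_f)$. By Lemma~\ref{lem:trivial}, $K^\circ$ acts trivially on it. As in the proof of Theorem~\ref{thm:minimal}, the $L$-translates of the fixed locus of $K^\circ$ are dense in $F_{d_0}$. So a general stabilizer contains a conjugate of $K^\circ$. Its dimension is at most $\dim L_f$, which equals $\dim K$ by Lemma~\ref{lem:grading}.
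\end{proof}

By Corollary~\ref{cor:lines}, we may compute the general stabilizer and the number of moduli on $F_{d_0}\times C^e\times\mathrm{Conf}_e$. The claim then gives \eqref{b:2}. For general $l\in C^e$, it also gives
$$
m(X,d)=(\dim F_{d_0}-\dim L+\dim K)+(\dim C^e-\dim K+\dim K_l)+|e|\,.
$$
The first bracket is $m(X,d_0)$, which is $\card(\cE_{d_0})$ by Theorem~\ref{thm:minimal}. The second is $\md(K,C^e)$.
\end{proof}

\begin{ex}
Let $X$ be the Lagrangian Grassmannian of $\CC^{2n}$, and let $d=n+k$ with $k\geq0$. Then $d_0=d_X=n$ and $K=\mathrm{O}_n$. The cone $C_\beta$ consists of the symmetric matrices of rank one, that is, of nonzero vectors up to sign. Counting the moduli of $k$ vectors under $\mathrm{O}_n$, we get
$$
m(X,n+k)=\begin{cases}k(k+3)/2&\text{if }k\leq n\,,\\ k(n+1)-n(n-1)/2&\text{if }k\geq n\,.\end{cases}
$$
\end{ex}

\begin{thm}\label{thm:flag}
Let $P=B$, let $d$ be any degree, and put $z=z_d$ and $e=d-d_0$. Let $\Lambda_d$ be the lattice generated by $\cB_{d_0}$ and $\{\beta\in\Delta\mid e_\beta>0\}$. Let $T_d\subseteq T$ be the common kernel of these roots, and let $S_d=T_d\ltimes(U\cap U^z)$. Then $\M(G/B,d)$ is $G$-equivariantly birational to $G/S_d\times\PP^m$, where $G$ acts trivially on $\PP^m$ and
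$$
m=2|e|+\card(\cB_{d_0})-\operatorname{rank}\Lambda_d\,.
$$
\end{thm}

\begin{proof}
Here $L=T$, and $K=K_{d_0}$ is the common kernel of the roots in $\cB_{d_0}$. By Fact~\ref{fact:cascade}\eqref{c:2}, $F_{d_0}$ has dimension $\card(\cB_{d_0})$. So the orbit $T/K$ of the diagonal curve is open in it.

Iterating Proposition~\ref{prop:fact} gives a $T$-equivariant rational map
$$
\prod_{\beta\in\Delta}Z_{e_\beta\beta^\vee}\dashrightarrow Z_e\,.
$$
It is injective on tuples without common poles, because the order of a pole tells from which factor it comes. The dimensions agree, so the map is birational.

A based map of degree $k\beta^\vee$ is contracted by the projection to $G/P_\beta$, where $P_\beta$ is the minimal parabolic subgroup of $\beta$. Hence it has the form
$$
t\mapsto\exp\Bigl(\frac{p(t)}{q(t)}\,x_{-\beta}\Bigr)x(1)\,,
$$
with $p$ and $q$ coprime, $q$ monic of degree $k$, and $\deg p<k$. The torus acts by $-\beta$ on the $k$ coefficients of $p$, and trivially on the $k$ free coefficients of $q$.

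By Theorem~\ref{thm:split}, $F_d$ is thus $T$-equivariantly birational to the torus $T/K\times\Gm^{2|e|}$. On this torus, $T$ acts by translations through a homomorphism with kernel $T_d$. The image is a subtorus, and so it is a direct factor. Hence $F_d$ is $T$-equivariantly birational to $T/T_d\times\Gm^m$, with trivial action on the second factor and with $m$ as stated. Inducing from $T\ltimes(U\cap U^z)$ to $G$, as in Theorem~\ref{thm:balanced}\eqref{b:1}, completes the proof.
\end{proof}

\begin{cor}
For every degree $d$ and every $n\geq3$, the field $\CC(\overline{M}_{0,n}(G/B,d))^G$ is purely transcendental over $\CC$. The adjoint group of $G$ acts generically freely on $\overline{M}_{0,n}(G/B,d)$ if and only if $d\geq d_{G/B}$ and $\Lambda_d$ is the root lattice.
\end{cor}

\begin{proof}
The space $\overline{M}_{0,n}(G/B,d)$ contains $\Mor_d\times M_{0,n}$ as a dense open subset, so the first assertion follows from Theorem~\ref{thm:flag}. The group $S_d$ is the center of $G$ exactly if $z_d=w_o$ and $\Lambda_d=\mathbb{Z}\Delta$.
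\end{proof}

\end{document}
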